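# A short proof of Moser's twist theorem in class $C^{3+\varepsilon}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that invariant circles with rotation number of constant type persist, as $C^{2+\varepsilon}$ graphs, under $C^{3+\varepsilon}$-small exact perturbations of an integrable twist map. In particular we obtain the main theorem of Liu and Wang's *Moser's twist theorem revisited*, with the endpoint Hölder exponent and an explicit rate for the threshold. The proof rests on one linear estimate, obtained by following a second difference along an orbit of the rotation. Brouwer's theorem and compactness do the rest.

## 1. Introduction

Fix $0<\varepsilon<1$. Functions on $\mathbb T=\mathbb R/\mathbb Z$ are identified with real $1$-periodic functions on $\mathbb R$, and
$$\|u\|=\sup|u|,\qquad [u]=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^{\varepsilon}}.$$
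A real number $\alpha$ is of *constant type* if, for some $\gamma>0$,
$$\operatorname{dist}(m\alpha,\mathbb Z)\ge \gamma/m\qquad\text{for all integers } m\ge1. \tag{1}$$
Equivalently, $\alpha$ is irrational with bounded partial quotients. Necessarily $\gamma\le 1/2$.

Let $V\in C^{4+\varepsilon}(\mathbb T)$ and let $q$ be a positive integer. The generating function $\frac12(x-x')^2+q^{-4-\varepsilon}V(qx')$ defines the twist map
$$F_q(x,y)=\bigl(x+y,\ y+q^{-3-\varepsilon}V'(q(x+y))\bigr)$$
of $\mathbb T\times\mathbb R$.

**Theorem 1.** *There is $\kappa>0$, depending only on $\varepsilon$, with the following property. If $\alpha$ satisfies (1) and*
$$q^{\varepsilon}\ge \frac{[V^{(4)}]}{\kappa\gamma^{2}},$$
*then $F_q$ has an invariant circle of frequency $\alpha$ which is the graph of a $C^{2+\varepsilon}$ function. On this circle, $F_q$ is $C^{1+\varepsilon}$-conjugate to the rotation by $\alpha$.*

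The main theorem of Liu and Wang [LW, Theorem 1] asserts that, for some large convergent denominator $q=q_n$ of $\alpha$, there is an invariant graph of frequency $\alpha$ and of class $C^{2+\varepsilon'}$ for all $\varepsilon'<\varepsilon$. Since $q_n\to\infty$, it is contained in Theorem 1.

### Previous proofs

The twist theorem is due to Moser [M]. For constant type frequencies, persistence in class $C^{3+\varepsilon}$ was proved in 1983 by Rüssmann [R] and by Herman [H1]. Rüssmann uses an iteration scheme and obtains a continuous curve. Herman uses the Schauder fixed point theorem and the conjugacy theory of circle diffeomorphisms, and obtains a $C^{2+\varepsilon}$ curve. Herman also showed that smallness in $C^{3-\varepsilon}$ does not suffice [H1], and that smallness in $C^3$ does [H2]. The proof in [LW] is a multiscale induction on Aubry–Mather sets, which quotes several estimates of Katznelson and Ornstein [KO].

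For Hamiltonian flows, Salamon [S] and, at the critical Diophantine exponent with a Dini condition, Paulusch [P] obtain analogous regularity from an analytic KAM theorem and analytic smoothing. Alazard and Shao [AS] prove KAM theorems by standard fixed point arguments, using paradifferential calculus and more derivatives.

### What is new

The contribution is the proof. Persistence and $C^{2+\varepsilon}$ regularity are Herman's results, and we do not treat his $C^3$ theorem.

We keep Herman's outline: differentiate the invariance equation, regard the result as a linear difference equation with an auxiliary constant, and find a fixed point. The covering argument in Section 4 is also his. We simplify in two places.

1. **The linear estimate.** The difficulty in this outline is to show that the variable-coefficient equation $u(\theta+\alpha)=b(\theta)u(\theta)+\eta(\theta)$ loses only one derivative. Making $b$ constant by a multiplier does not immediately give this, because the multiplier has already lost a derivative. Estimates of this kind are due to Herman; Delshams and Ortega [DO, Lemma 6], for example, quote a Sobolev version as their one external ingredient. Lemma 3 below proves the Hölder estimate directly, in about fifteen lines. It uses no continued fractions, Denjoy–Koksma inequality, dyadic decomposition or sums of small divisors.

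2. **The unknown.** We solve for the logarithm of the derivative of the circle map, written in the linearizing coordinate. The rotation number is then $\alpha$ by construction, and the case $b=1$ of the same lemma controls the conjugacy. No theorem on circle diffeomorphisms is needed.

The complete proof of Theorem 1 occupies Sections 2–4. It uses only Dirichlet's approximation theorem, elementary Fourier series, and the theorems of Brouwer and Arzelà–Ascoli. Section 5 shows that the same argument covers general generating functions.

## 2. The linear estimate

From now on $\alpha$ satisfies (1), and $u_+(\theta)=u(\theta+\alpha)$. In Sections 2–4, the letter $C$ denotes constants that depend **only on $\varepsilon$**.

We use the following elementary facts about periodic functions without comment.

- If $u$ has a zero, then $\|u\|\le[u]$.
- If $u\in C^{1+\varepsilon}(\mathbb T)$, then $u'$ has a zero, and $[u]\le\|u'\|\le[u']$.
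- We have $[uw]\le\|u\|[w]+[u]\|w\|$ and $[e^u]\le e^{\|u\|}[u]$. For a $C^1$ map $h:\mathbb R\to\mathbb R$, we have $[u\circ h]\le\|h'\|^\varepsilon[u]$.

The first lemma is classical.

**Lemma 2.** *Let $0<\rho\le1$. Every point of $\mathbb T$ lies within distance $\rho$ of some $j\alpha$ with $0\le j\le 1/(\gamma\rho)$.*

*Proof.* Dirichlet's theorem gives coprime integers $p,m$ with $1\le m\le1/(\gamma\rho)$ and $|m\alpha-p|\le\gamma\rho$. By (1), $1/m\le\rho$. Hence every point of $\mathbb T$ is within $\rho/2$ of some $jp/m$ with $0\le j<m$. Moreover $|j\alpha-jp/m|\le\gamma\rho\le\rho/2$. ∎

**Lemma 3.** *Let $u,b,\eta\in C^{1+\varepsilon}(\mathbb T)$ satisfy*
$$u_+=bu+\eta .$$
*Suppose that $u$ has a zero and that*
$$|b(\theta)\,b(\theta+\alpha)\cdots b(\theta+(j-1)\alpha)|\le2\qquad\text{for all }\theta\text{ and all }j\ge1. \tag{2}$$
*Then*
$$\gamma[u]\le C\bigl([\eta']+[b'][u]\bigr).$$

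*Proof.* Fix $0<s\le1$, write $\delta_sw=w(\cdot+s)-w$, and put $z=\delta_s^2u$. Applying $\delta_s^2$ to the equation gives
$$z_+-bz=\delta_s^2\eta+2\,(\delta_sb)\,(\delta_su)(\cdot+s)+(\delta_s^2b)\,u(\cdot+2s).$$
For any $w\in C^{1+\varepsilon}(\mathbb T)$ we have $\|\delta_s^2w\|\le s\|\delta_sw'\|\le s^{1+\varepsilon}[w']$. Also $\|\delta_sb\|\le s[b']$, $\|\delta_su\|\le s^\varepsilon[u]$ and $\|u\|\le[u]$. Therefore
$$\|z_+-bz\|\le Ms^{1+\varepsilon},\qquad\text{where } M=[\eta']+3[b'][u].$$

Since $z$ has mean zero, it vanishes at some $\theta_0$. Iterating the last inequality from $\theta_0$ and using (2), we get
$$|z(\theta_0+j\alpha)|\le 2jMs^{1+\varepsilon}\qquad(j\ge0).$$
Let $0<t\le1$. By Lemma 2, every point of $\mathbb T$ is within $ts$ of some $\theta_0+j\alpha$ with $0\le j\le1/(\gamma ts)$. Since $[z]\le4[u]$, it follows that
$$\|z\|\le\Bigl(\frac{2M}{\gamma t}+4t^\varepsilon[u]\Bigr)s^\varepsilon .$$

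We return from second to first differences by the classical identity $2\delta_su=\delta_{2s}u-z$ (compare [Z]). Dividing by $s^\varepsilon$ and taking the supremum over $0<s\le1$ gives
$$2[u]\le2^\varepsilon[u]+4t^\varepsilon[u]+\frac{2M}{\gamma t}.$$
Choose $t$ so that $4t^\varepsilon=(2-2^\varepsilon)/2$. Then $\gamma[u]\le CM$. ∎

## 3. The invariance equation

Let $\mathcal D^r$ be the set of increasing $C^r$ diffeomorphisms $h$ of $\mathbb R$ with $h(x+1)=h(x)+1$.

**Theorem 4.** *There is $\kappa>0$, depending only on $\varepsilon$, with the following property. Let $\alpha$ satisfy (1), and let $f\in C^{3+\varepsilon}(\mathbb T)$ have mean zero and satisfy $[f''']\le\kappa\gamma^2$. Then there are $g\in\mathcal D^{2+\varepsilon}$ and $h\in\mathcal D^{1+\varepsilon}$ such that*
$$g+g^{-1}=2\,\mathrm{id}+f,\qquad g\circ h=h_+ . \tag{3}$$

*Proof.*

### Step 1. Differentiating twice

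It suffices to find $v,\psi\in C^\varepsilon(\mathbb T)$, $c\in C^1(\mathbb T)$ and $\mu\in\mathbb R$ such that, with $h(\theta)=\int_0^\theta e^{v}$,
$$v_+-v=c,\qquad \int_0^1e^v=1, \tag{4}$$
$$\psi_+=e^{-3c}\psi+f''\circ h_+-\mu, \tag{5}$$
$$c'=e^{v-c}\psi. \tag{6}$$

Indeed, in that case $h\in\mathcal D^{1+\varepsilon}$. Define $g=h_+\circ h^{-1}$. By (4), $g'\circ h=e^c$, so $g$ is $C^2$. By (6), $g''\circ h=\psi$, so $g\in\mathcal D^{2+\varepsilon}$.

Consider the periodic function $E=g+g^{-1}-2\,\mathrm{id}-f$. Since $(g^{-1})''\circ g=-g''/(g')^3$, equation (5) gives
$$E''\circ h_+=\psi_+-e^{-3c}\psi-f''\circ h_+=-\mu .$$
A periodic function with constant second derivative is constant. Substituting $x=g(y)$ in the integral of $g^{-1}(x)-x$, and using $\int_0^1f=0$, we find
$$\int_0^1E=\int_0^1\bigl(g(y)-y\bigr)\bigl(1-g'(y)\bigr)\,dy=0 .$$
Hence $E=0$, which proves (3).

### Step 2. A self-map of a finite-dimensional ball

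We need two standard facts about Fourier series.

First, $|e^{2\pi im\alpha}-1|\ge4\gamma/|m|$ for $m\ne0$. So if $\varphi\in C^\infty(\mathbb T)$ has mean zero, the equation $w_+-w=\varphi$ has a smooth solution, unique up to a constant. The solution of mean zero satisfies the crude bound $\|w\|\le\gamma^{-1}\|\varphi'''\|$, which we use only to check continuity.

Second, let $J_k$ be convolution with the Fejér kernel of degree $k$. It commutes with differentiation, preserves means, and increases neither $\|\cdot\|$ nor $[\,\cdot\,]$. For continuous $w$, we have $J_kw\to w$ uniformly.

Let $\sigma\in(0,1]$ be a small constant, to be chosen depending only on $\varepsilon$. Fix $k\ge1$. Let $K$ be the set of real trigonometric polynomials $c$ of degree at most $k$ such that
$$\int_0^1c=0,\qquad [c']\le\sigma\gamma .$$
This is a closed ball in a finite-dimensional normed space, and its elements satisfy $\|c\|\le[c]\le\|c'\|\le\sigma\gamma$. We define $\Phi:K\to K$ by solving (4) and smoothed versions of (5) and (6) in turn.

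**(a)** Given $c\in K$, let $v$ be the trigonometric polynomial that solves (4), and put $h(\theta)=\int_0^\theta e^v$. Since $\int_0^1e^v=1$, the function $v$ has a zero. Lemma 3 with $b=1$ and $\eta=c$ gives
$$\|v\|\le[v]\le C\sigma. \tag{7}$$
We take $\sigma$ small enough that (7) implies $e^{6\|v\|}\le2$.

**(b)** Next we solve, for $\psi$ and $\mu$,
$$\psi_+=e^{-3c}\psi+\eta,\qquad \eta=(J_kf'')\circ h_+-\mu,\qquad\int_0^1e^{v-c}\psi=0. \tag{8}$$
In terms of $w=e^{3v}\psi$, the first equation reads $w_+-w=e^{3v_+}\eta$. Exactly one $\mu$ gives the right side mean zero. It is a weighted average of $J_kf''$, so $|\mu|\le\|f''\|$. The last condition in (8) then fixes the free constant in $w$. Thus (8) has a unique smooth solution $\psi$, and $\psi$ has a zero.

We apply Lemma 3 with $b=e^{-3c}$. By (4), the product in (2) equals $e^{3v(\theta)-3v(\theta+j\alpha)}\le2$. Furthermore,
$$[b']=3[c'e^{-3c}]\le C\sigma\gamma,\qquad [\eta']=\bigl[e^v\,(J_kf''')\circ h\bigr]\le C[f''']\le C\kappa\gamma^2 .$$
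Hence $[\psi]\le C\kappa\gamma+C\sigma[\psi]$. We now fix $\sigma$ so small that the last term is at most $\frac12[\psi]$. Then
$$\|\psi\|\le[\psi]\le C\kappa\gamma. \tag{9}$$

**(c)** By (8), the trigonometric polynomial $J_k(e^{v-c}\psi)$ has mean zero. Let $\Phi(c)$ be its primitive of mean zero. By (7) and (9),
$$[\Phi(c)']\le[e^{v-c}\psi]\le C\kappa\gamma .$$
Fix $\kappa$ so that $C\kappa\le\sigma$. Then $\Phi(K)\subset K$.

The map $\Phi$ is continuous. Indeed, the coefficients of $v$ depend continuously on $c$. Since $J_kf''$ is smooth, so do $\mu$ and, in the $C^3$ norm, $e^{3v_+}\eta$. By the crude bound above, $\psi$ depends continuously on $c$ in the uniform norm, and hence so does $\Phi(c)$.

By Brouwer's theorem, $\Phi$ has a fixed point $c_k$.

### Step 3. The limit $k\to\infty$

Let $v_k,h_k,\psi_k,\mu_k$ be the objects associated with $c_k$. They satisfy (4), (8) and
$$c_k'=J_k(e^{v_k-c_k}\psi_k).$$
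The numbers $\mu_k$ are bounded. By the definition of $K$, (7) and (9), the functions $c_k,v_k,\psi_k$ are bounded in $C^\varepsilon(\mathbb T)$.

By Arzelà–Ascoli we can pass to a subsequence along which $\mu_k\to\mu$ and $c_k,v_k,\psi_k$ converge uniformly to functions $c,v,\psi\in C^\varepsilon(\mathbb T)$. Then $h_k$ converges uniformly to $h(\theta)=\int_0^\theta e^v$, and $J_kf''\to f''$ uniformly. This gives (4) and (5). Finally, $c_k'\to e^{v-c}\psi$ uniformly, so $c$ is $C^1$ and (6) holds. By Step 1, the proof is complete. ∎

## 4. Proof of Theorem 1

The number $q\alpha$ satisfies (1) with $\gamma/q$ in place of $\gamma$. The function $\tilde f=q^{-2-\varepsilon}V'$ has mean zero, and by hypothesis
$$[\tilde f''']=q^{-2-\varepsilon}[V^{(4)}]\le\kappa(\gamma/q)^2 .$$
Let $\tilde g,\tilde h$ be given by Theorem 4 for $q\alpha$ and $\tilde f$. Put
$$g(x)=\tilde g(qx)/q,\qquad h(\theta)=\tilde h(q\theta)/q .$$
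Then $g\in\mathcal D^{2+\varepsilon}$, $h\in\mathcal D^{1+\varepsilon}$, and
$$g(x)+g^{-1}(x)=2x+q^{-3-\varepsilon}V'(qx),\qquad g(h(\theta))=h(\theta+\alpha).$$
The first identity, evaluated at $g(x)$, says that
$$F_q\bigl(x,\ g(x)-x\bigr)=\bigl(g(x),\ g(g(x))-g(x)\bigr).$$
So the graph of $g-\mathrm{id}\in C^{2+\varepsilon}(\mathbb T)$ is invariant, and $F_q$ acts on it by $g$. By the second identity, $h$ conjugates this action to the rotation by $\alpha$. ∎

## 5. General twist maps

This section is not needed for Theorem 1. It shows that the proof does not depend on the special form of $F_q$.

Let $d>0$. On the strip $|X-x-\alpha|\le2d$, consider a generating function
$$H(x,X)=H_0(X-x)+P(x,X),$$
where $H_0$ and $P$ are of class $C^{4+\varepsilon}$, $H_0''>0$, and $P(x+1,X+1)=P(x,X)$. Subscripts $1$ and $2$ denote partial derivatives. For small $P$, the function $H$ generates the exact twist map
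$$(x,-H_1(x,X))\mapsto(X,H_2(x,X)).$$

**Theorem 5.** *Let $\alpha$ satisfy (1). If $\|P\|_{C^{4+\varepsilon}}$ is small enough in terms of $\varepsilon,\gamma,d$ and $H_0$, then this map has an invariant $C^{2+\varepsilon}$ graph on which it is $C^{1+\varepsilon}$-conjugate to the rotation by $\alpha$.*

*Proof.* Constants may now depend on $\varepsilon,\gamma,d,H_0$. Assume $\|P\|_{C^{4+\varepsilon}}\le\sigma^2$, with $\sigma$ small. We seek $g=h_+\circ h^{-1}$ for which the periodic function
$$E(x)=H_2(g^{-1}(x),x)+H_1(x,g(x))$$
vanishes. The graph $y=-H_1(x,g(x))$ is then invariant, with dynamics $g$.

With all derivatives of $H$ evaluated at $(h,h_+)$, set $\tau=-H_{12}$ and
$$A=H_{111}+2H_{112}e^{c}+H_{122}e^{2c},\qquad B=H_{112}e^{-2c}+2H_{122}e^{-c}+H_{222}.$$
Keep (4), and replace (5) and (6) by
$$\psi_+=e^{-3c}\psi+A_++B-\mu,\qquad c'=e^{v-c}\psi/\tau .$$

*Step 1.* Now $g''\circ h=\psi/\tau$, so again $g\in\mathcal D^{2+\varepsilon}$. The chain rule gives
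$$E''\circ h_+=e^{-3c}\psi-\psi_++A_++B=\mu .$$
Thus $E$ is constant. It vanishes because
$$\int_0^1E=\int_0^1\frac{d}{dx}H(x,g(x))\,dx=0.$$

*Step 2.* In place of $J_kf$, use mollifications of $H_0$ and $P$ by nonnegative kernels at scale $d/(2k)$. On the strip $|X-x-\alpha|\le d$ they are smooth, obey the same bounds, and converge in $C^3$.

Part (a) is unchanged. It shows that $h-\mathrm{id}$ is $O(\sigma)$ in $C^{1+\varepsilon}$. For small $\sigma$, the points $(h,h_+)$ therefore lie in the smaller strip, and we have $\tau\ge1/C$ and $[1/\tau]\le C$.

In (b) and (c), take $\eta=A_++B-\mu$ and replace the weight $e^{v-c}$ by $e^{v-c}/\tau$. The contributions of $H_0$ to $A$ and $B$ are, respectively,
$$-H_0'''(h_+-h)\,(e^{c}-1)^2\qquad\text{and}\qquad H_0'''(h_+-h)\,(e^{-c}-1)^2 .$$
Both are $O(\sigma^2)$ in $C^{1+\varepsilon}$, and so are the contributions of $P$. Hence $[\eta']\le C\sigma^2$. As before, Lemma 3 gives $[\psi]\le C\sigma^2$, and so $[\Phi(c)']\le C\sigma^2\le\sigma\gamma$ for small $\sigma$.

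The continuity of $\Phi$, the application of Brouwer's theorem, and Step 3 are unchanged. ∎
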